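# Sub-ballistic expansion in a two-dimensional fermionic mixture at every positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider light fermions on the square lattice, scattered by immobile heavy fermions with which they are in equilibrium (the Falicov-Kimball model). For interaction $U>8$ and every positive temperature, we prove that the mean square displacement of a light atom is at most $t^2\exp[-(\ln t)^\alpha]$, with $\alpha>0$ independent of the temperature. The bound includes all energies and uses the exact distribution of the heavy atoms, also in the ordered phase. On strips, the fraction of Lyapunov exponents below $1/\rho$, integrated over energy, is at most $\exp[-(\ln\rho)^\alpha]$, uniformly for large widths. The proof shows that certain rare arrangements of heavy atoms act as scatterers with a Cauchy-distributed potential.

---

Cold-atom experiments detect localization by releasing a cloud and watching it expand [1]. In a mixture of light and heavy fermions, the thermal arrangement of the heavy species can supply the disorder. Fialko and Ziegler [2] studied this numerically in two dimensions, where the heavy atoms form a checkerboard at half filling and low temperature [3]. They saw a wave packet propagate on the perfect checkerboard. From transfer matrices at $U=9$ they inferred a delocalized phase below a positive temperature, with exponent $\nu\approx0.88$. Scaling theory predicts no such phase in two dimensions [4], and later work on localization in this model has also been numerical [5].

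The main obstacle to a proof is that the potential takes only two values. For independent two-valued potentials, localization is known near the spectral edge [6], and at large disorder outside finitely many energy windows [7]. A recent preprint [8] obtains pure point spectrum at all energies for independent, uniformly distributed potentials. This excludes ballistic motion without giving a rate [9], and it relies on a continuous distribution. The bounds of [10] on localization lengths in strips also require a density. I know of no published bound better than ballistic that covers all energies of a two-valued potential in the plane, even for independent sites.

In the following we prove such a bound for the mixture, with a gain larger than every power of $\ln t$. The scattering energy used below, its comparison under Cauchy averaging (Lemma 1), and the idea of hiding Cauchy variables in rare cells are taken from [8]. They have roots in the work of Lloyd and Büttiker [11]. The new steps are to build these variables out of occupation numbers (Lemma 4), and to show that no wave can avoid them (Lemma 5). No theorem of [8] is assumed.

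***model:*** The lattice is the torus $\mathbb T=\mathbb Z_L\times\mathbb Z_M$, with $L,M$ even and sites $r=(x,y)$. For heavy-atom occupations $n_r\in\{0,1\}$, a light atom has the Hamiltonian $h=-A+Un$, where $A$ is the adjacency matrix. The heavy atoms have the law

$$P(n)\propto e^{\beta\mu_f\sum_r n_r}\det\big[1+e^{-\beta(h-\mu_c)}\big].\tag{1}$$

Let $\Phi_r(n)$ be the logarithm of the conditional odds of $n_r=1$, given the other sites. We use only translation invariance and the existence of $K<\infty$, independent of $L$ and $M$, such that

$$|\Phi_r|\le K,\qquad |\Phi_r(n)-\Phi_r(n^{r'})|\le Ke^{-|r-r'|/K}.\tag{2}$$

Here $n^{r'}$ is $n$ flipped at $r'$.

Recall the Combes-Thomas bound [12]. At distance $\delta\le1$ from the spectrum, the resolvent of a bounded self-adjoint operator of finite range has kernel at most $C\delta^{-1}e^{-c\delta|r-r'|}$. The same holds at $\operatorname{Im}z=\delta$ when absorption is added.

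For the law (1),
$$\Phi_r=\beta\mu_f-\beta U\int_0^1\big[1+e^{\beta(h-\mu_c)}\big]^{-1}_{rr}\,dn_r .$$
The Fermi function is analytic in a strip. A contour integral, the resolvent identity and the Combes-Thomas bound therefore give (2) for every $\beta<\infty$ and all $\mu_c,\mu_f$. The Ising approximation of [2] and independent occupations also satisfy (2).

***localization:*** We use the two observables of [2]. The first is the expansion of a wave packet, measured by

$$\sigma^2(t)=\mathbb E\sum_r x^2\,|\langle r|e^{-ith}|0\rangle|^2,\qquad |x|\le L/2 .$$

In [2] the initial state carries an additional Fermi factor. For $L\to\infty$ its commutator with the position is bounded, so it can increase $\sigma$ only by a constant.

The second is the transfer matrix on the strip $\mathbb Z\times\mathbb Z_M$, taken with any limit $L\to\infty$ of the torus laws. Its nonnegative Lyapunov exponents are $\gamma_1(E)\ge\dots\ge\gamma_M(E)$. The localization length is $\xi_M=1/\gamma_M$, and $\Lambda_M=\xi_M/M$.

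***results:*** Let $U>8$. There is $\alpha>0$, depending only on $U$, such that the following holds for every translation-invariant law satisfying (2).

**Theorem 1.** *For $t\ge t_0(U,K)$, $L\ge t^2$ and $M\ge\ln t$,*
$$\sigma^2(t)\le t^2\exp[-(\ln t)^\alpha].$$

**Theorem 2.** *For $\rho\ge\rho_0(U,K)$ and $M\ge\ln\rho$,*
$$\mathbb E\int_{\mathbb R}\frac{\#\{j:\gamma_j(E)\le1/\rho\}}{M}\,dE\le\exp[-(\ln\rho)^\alpha].$$

On the perfect checkerboard, $\sigma(t)$ grows linearly. By Theorem 1 this does not survive at any positive temperature.

Taking $\ln\rho=(3\ln M)^{1/\alpha}$ in Theorem 2 and using the Borel-Cantelli lemma gives, for almost every $E$ and almost surely,
$$\ln\Lambda_M\le(3\ln M)^{1/\alpha}\quad\text{for all large }M.$$
The growth of $\ln\Lambda_M$ like $M^{1/\nu}$, fitted in [2] on the low-temperature side, therefore cannot persist at large width for any $\nu$.

The rest of the paper gives the proofs. The symbols $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert-Schmidt norms. An integer $p\ge8$, depending only on $U$, is fixed in Lemma 4. For large $t$ put

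$$
\begin{gathered}
s=\lfloor(\ln t)^{1/(4p+13)}\rfloor,\qquad \eta=1/t,\qquad \varepsilon=\eta e^{2s^6},\qquad N=\lceil e^{s^7}\rceil,\\
\zeta=e^{-s^{p+1}},\qquad \delta=e^{-s^{p+2}},\qquad \ell=s^{2p+6},\qquad R=8\ell .
\end{gathered}
$$

Let $B=[-2R,2R]^2$, and let $G_B$ denote the restriction of a matrix $G$ to $B$. A quantity is *negligible* if it is $O(e^{-cs^{p+4}})$, and $\simeq$ means equality up to a negligible error. Multiplication by $e^{O(s^{p+3})}$ preserves negligibility.

***scattering:*** A *port* is a real vector $Y_a$ with a position $r_a$. Every site $r$ carries the port $\sqrt\eta\,|r\rangle$. An *open* system has additional ports. These have norm at most one and disjoint supports, each within distance $2R$ of its position. For a real symmetric Hamiltonian $h'$, set

$$\mathcal L=h'-E-iYY^T,\qquad G=\mathcal L^{-1},\qquad S=1+2iY^TGY .$$

The matrix $G$ is symmetric and $\operatorname{Im}G=G^*YY^TG$, so $S$ is symmetric and unitary. Fix $q\in(2\pi/L)\mathbb Z$ with $\eta/20\le q\le\eta/10$. Let $\theta_a=e^{iqx_a}$ and define

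$$Q(S)=\|[\theta,S]\|_2^2=\sum_{a,b}|S_{ab}|^2|\theta_a-\theta_b|^2 .$$

Note that $|Q(S)-Q(S')|\le8\|S-S'\|_1$.

**Lemma 1** (cf. [8]). *Let $S(v)$ be obtained by deleting an additional port $\chi$ and adding $v\chi\chi^T$ to $h'$. If $v$ is standard Cauchy, then $\mathbb E\,Q(S(v))\le Q(S)$.*

*Proof.* Let $S'$ be the block of $S$ on the remaining ports, and let $u$ be the column of $S$ joining them to $\chi$. The rank-one formula gives $S(v)=S'+\tau(v)uu^T$. The function $\tau$ is bounded and analytic for $\operatorname{Im}v\le0$, and $\tau(-i)=0$. Hence $\mathbb E\tau=0$.

The case $u=0$ is trivial. Otherwise, unitarity of $S$ and $S(v)$ gives $\mathbb E|\tau|^2=\|u\|^{-2}$. Thus
$$\mathbb E\,Q(S(v))=Q(S')+\|u\|^{-2}\sum_{a,b}|u_a|^2|u_b|^2|\theta_a-\theta_b|^2 .$$
The last term equals $2\min_{c\in\mathbb C}\sum_a|u_a|^2|\theta_a-c|^2$, which is at most $Q(S)-Q(S')$. ∎

Now take a translation-invariant random open system, with $h'=-A$ plus a potential. Define the long-range flux and the intensity arriving from far away by

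$$W(\rho)=\frac{\mathbb E}{|\mathbb T|}\sum_{|x_a-x_b|\ge\rho}|S_{ab}|^2,\qquad I_r(\rho)=\sum_{|x_a-x|\ge\rho}|(GY_a)(r)|^2 .$$

Put $\varphi(\rho)=\mathbb E\min(1,I_0(\rho))$.

**Lemma 2.** *For $\rho\ge5R$ we have $W(6\rho)\le CR\,\varphi(\rho)/\rho$.*

*Proof.* Let $H$ be a set of $L/2$ consecutive columns. Let $\Pi$ and $\Pi'$ select the ports inside and outside $H$ that are at distance at least $2\rho$ from both ends of $H$. Then
$$\Pi S\Pi'=-2i\,\Pi Y^TG\,[1_H,\mathcal L]\,GY\Pi' .$$
The commutator has bounded norm and is supported on the set $\Sigma$ of sites within $4R$ of the two ends.

The terms involving a site with $I_r(\rho)>1$ have total rank at most twice the number of such sites. The remaining terms have trace norm at most $C\sum I_r(\rho)$, summed over the other sites of $\Sigma$. All singular values of $\Pi S\Pi'$ are at most one, so
$$\|\Pi S\Pi'\|_2^2\le C\sum_{r\in\Sigma}\min(1,I_r(\rho)).$$
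Sum over the translates of $H$. Every pair of ports at distance at least $6\rho$ is counted at least $\lfloor\rho\rfloor$ times. ∎

We also need an energy average. Suppose that $h'$ and the ports do not depend on $E$. For a real unit vector $e$, the number $e^TGe$ is the value at $E+i\eta$ of an analytic function $g$ with $\operatorname{Im}g>0$ and $|g(z)|\le1/\operatorname{Im}z$. The function $\operatorname{Re}\sqrt{-ig}$ is positive, harmonic and comparable to $|g|^{1/2}$. For an interval $I$ of length between $\delta$ and $2\delta$, the Poisson formula and Harnack's inequality give

$$\int_I|g(E+i\eta)|^{1/2}dE\le C\int_I|g(E+i\delta)|^{1/2}dE,\qquad \int_{-4}^4|g(E+i\delta)|^{1/2}dE\le C.\tag{3}$$

By polarization, $O(|B|^2)\le s^C$ such functions control $\|G_B\|$.

***waveguides:*** The spectrum of $h$ lies in $[-4,4]\cup[U-4,U+4]$. Replacing $n$ by $1-n$ and changing signs on one sublattice exchanges the two bands and preserves (2). We therefore treat $|E|\le4$.

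At these energies occupied sites form a barrier. If $(h-z)u=0$ at an occupied site $r$, with $\operatorname{Re}z=E$, then

$$|u(r)|\le\frac4{U-4}\max_{r'\sim r}|u(r')| ,\tag{4}$$

and the prefactor is less than one.

An empty channel of width $w$ in this barrier has the Hamiltonian $H_w=-A_x+T_w$, where $T_w=-A_y+U1_{y\notin[1,w]}$.

**Lemma 3.** *If $|E|\le4-s^{-2}$, there is $w\le7s$ such that $T_w$ has a simple eigenvalue $\lambda$ with $|\lambda-E|\le2-cs^{-2}$, and the rest of its spectrum is at distance at least $2+cs^{-2}$ from $E$. The normalized real eigenvector $\chi$ decays outside the channel by a factor $\mu\in[(U+2)^{-1},0.18]$ per site, and $|\chi(w)|\ge cs^{-3/2}$.*

*Proof.* Write $\lambda=-2\cos\kappa$ and $\mu+\mu^{-1}=U-\lambda>6$, with $\mu<1$. Matching $\sin(\kappa y+\omega)$ to the decaying tails gives
$$F_w(\kappa):=(w+1)\kappa+2\omega(\kappa)\in\pi\mathbb Z,\qquad \omega=-\arg(1-\mu e^{i\kappa}).$$
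Here $\omega(0)=\omega(\pi)=0$, $|\omega|<0.19$ and $|\omega'|<1/3$. So there are $w$ solutions $\kappa_1<\dots<\kappa_w$ in $(0,\pi)$. Since $T_w$ is a negative rank-$w$ perturbation of $U-A_y$, its remaining spectrum is $[U-2,U+2]$.

For $E\le0$ define $\kappa_0\in[1/s,\pi]$ by $-2\cos\kappa_0=E+2$.

- If $\kappa_0\ge2\pi/3$, take $w=1$. Then $F_1(\kappa_0)>7\pi/6$.
- Otherwise $F_0(\kappa_0)<7\pi/6$, and $F_w(\kappa_0)$ increases with $w$ in steps smaller than $2\pi/3$. Some $w\le7s$ then has $F_w(\kappa_0)\in[7\pi/6,11\pi/6]$.

In both cases only $\kappa_1$ lies below $\kappa_0$. Every $\kappa_j$ with $j\ge1$ is at distance at least $c/s$ from $\kappa_0$ and from $0$. This gives the spectral margins. For $E>0$, use $\pi-\kappa$ in place of $\kappa$.

Finally, $|\chi(w)|\ge cw^{-1/2}\sin\kappa\ge cs^{-3/2}$. ∎

Define $k\in(0,\pi)$ by $2\cos k=\lambda-E$, so that $\sin k\ge c/s$. For a function $u$, let $\hat u(x)=\sum_y\chi(y)u(x,y)$ and $u^\perp=u-\chi\hat u$.

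Let $g^\perp$ be the resolvent of $H_w$ at $E$ on the complement of $\chi$, extended by zero. Between columns at distance $x$ its norm is at most $Cse^{-cx/s}$. Suppose that $\|u\|\le e^{s^{p+3}}$ and $(H_w-E)u\simeq f$ on a range of columns. Restricting $u$ and $f$ to that range and applying $g^\perp$ gives

$$u^\perp\simeq g^\perp f\quad\text{at distance at least }s^{p+5}\text{ from the ends of the range.}\tag{5}$$

A *tuner* at height $d$ is a set $Z$ of vacancies in one column, either at $y=w+d$ or at $y=w+d$ and $w+d+1$. Its strength is
$$V_d=-U\chi_Z^T(1-Ug^\perp_{ZZ})^{-1}\chi_Z .$$
For each $E$, one of the two types has the following property. For $d\ge d_0=\lceil C\ln s\rceil$ the inverse above is bounded, the sign of $V_d$ does not depend on $d$, and

$$c\,\chi(w)^2\mu^{2d}\le|V_d|\le C\,\chi(w)^2\mu^{2d}.\tag{6}$$

To see this, compare $g^\perp_{ZZ}$ with the barrier resolvent $g^U=(U-A-E)^{-1}$. The bound states of $T_w$ contribute $O(s^2e^{-cd})$. The band $[U-2,U+2]$ contributes $g^U_{ZZ}+O(e^{-cd})$, by a contour integral and the Combes-Thomas bound.

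Put $e_0=1-Ug^U_{rr}$ and $e_1=Ug^U_{rr'}\ge U/(U+4)^2$, where $r'\sim r$. Then $-V_d/[U\chi(w+d)^2]$ is close to
$$\frac1{e_0}\quad\text{(one vacancy)},\qquad \frac{e_0(1+\mu^2)+2e_1\mu}{e_0^2-e_1^2}\quad\text{(two vacancies)},$$
provided the denominator is bounded away from zero. Use two vacancies if $|e_0|$ is below a small constant, and one otherwise. This proves (6).

We now terminate the channel inside the rectangle $\Omega=[1,2\ell]\times[-\ell,\ell]$. The *bare pattern*, labelled $0$, has vacancies exactly on $[1,\ell]\times[1,w]$. A general *pattern* $\pi$ adds at most $s^p$ tuners. They have heights in $[d_0,\ell/2]$ and lie in columns between $\ell/4$ and $3\ell/4$, at least $s^{p+5}$ apart.

Let $g_\pi$ be the Dirichlet resolvent of the pattern in $\Omega$. Let $\chi_x$ be $\chi$ placed on column $x$ and truncated to $|y|\le\ell$. Put $m_\pi=\chi_1^Tg_\pi(E)\chi_1$.

Divide $[-4+s^{-2},4-s^{-2}]$ into windows of length between $\delta$ and $2\delta$. A window is *good* if, for all $w\le7s$, it is at distance at least $\zeta$ from the Dirichlet spectra of all patterns, and at least $e^{-2s}$ from that of the bare pattern. There are at most $\exp(Cs^p\ln s)$ patterns, so the other windows have total length at most $e^{-s}$.

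In a good window we choose $w$ and the tuner type at the midpoint. Let $F_\pi$ be the self-energy on the sites adjacent to $\Omega$ that results from eliminating $\Omega$ at energy $E+i\eta$.

**Lemma 4.** *Divide $\mathbb R$ into $N$ intervals of equal Cauchy probability. For every good window $I$ there are patterns $\pi_1,\dots,\pi_N$ such that, for all $E\in I$,*
$$F_{\pi_j}\simeq F_0+v_j(E)\,\chi_0\chi_0^T,$$
*where $v_j(E)$ is real and lies in the $j$-th interval. Moreover, $g_0\chi_1\simeq m_0\chi_1$ on the boundary layer of $\Omega$.*

*Proof.* Since $\eta\zeta^{-2}$ is negligible, we may work at real energy.

Let $u=g_\pi f$, where $f$ is $\chi_1$ or a unit source at a possible tuner site. By (4), $u$ is negligible on the top, bottom and right sides of $\Omega$. Extend $u$ by zero in $y$, and oddly across $x=0$. Then (5) shows that $u^\perp$ is negligible on column 1. So, up to a negligible error, $u$ is a multiple of $\chi_1$ on the whole boundary layer.

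This proves the last assertion. We also have $g_\pi-g_0=Ug_0\,1_{\rm tuners}\,g_\pi$, and therefore
$$F_\pi\simeq F_0+(m_0-m_\pi)\chi_0\chi_0^T .$$

It remains to choose $\pi$. Let $v^*$ be the median of the $j$-th interval. Then $|v^*|\le N$, and $v^*$ is at distance at least $1/N$ from the endpoints. Across the window, $m_\pi$ and $m_0$ vary by at most $2\delta\zeta^{-2}\ll N^{-2}$. So it suffices to achieve $m_\pi=m_0-v^*+O(N^{-2})$ at the midpoint.

Take $u=g_\pi\chi_1$, and set $\hat u(0)=1$ to absorb the source. At a tuner, (5) gives $u_Z\simeq\chi_Z\hat u+Ug^\perp_{ZZ}u_Z$. Hence for $1\le x<\ell$,

$$-\hat u(x-1)-\hat u(x+1)+[2\cos k+V(x)]\,\hat u(x)\simeq0,\qquad \hat u(1)=m_\pi.\tag{7}$$

Here $V(x)$ is the strength of the tuner in column $x$, or zero if there is none. All transfer matrices of (7) have norm at most $(Cs)^{s^p+1}$.

To the right of the tuners, $u$ and $g_0\chi_1$ solve the same equation with the same Dirichlet conditions, so their Wronskian vanishes. Near column $7\ell/8$ their perpendicular parts are negligible by (5).

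Let $b$ be the exact solution of the recursion (7) which, to the right of the tuners, equals the free solution with values $1,m_0$ at $x=0,1$. The Wronskian of $\hat u$ and $b$ is then negligible near $7\ell/8$, and therefore also at the origin:
$$b(1)\simeq m_\pi b(0).$$
Since $|b(0)|+|b(1)|\ge(Cs)^{-s^p-2}$, it suffices to arrange $b(1)/b(0)=m_0-v^*+O(N^{-2})$.

Between tuners write $b(x)\propto\sin(kx+\vartheta)$, with $\vartheta$ taken modulo $\pi$. At the left end, $b(1)/b(0)=\cos k+\sin k\cot\vartheta$. So it is enough to bring $\vartheta$ within $N^{-5}$ of a prescribed value.

Crossing a tuner from right to left changes $\cot(kx+\vartheta)$ by $-V_d/\sin k$. This always turns $\vartheta$ in the same direction, by at most $|V_d|/\sin k$. The turn is at least $c|V_d|/\sin k$ if $|\sin(kx+\vartheta)|\ge1/2$ and $|V_d|\le\sin k$. The first of these conditions holds somewhere among any $Cs$ consecutive columns.

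Place tuners from right to left in such columns, with spacings between $s^{p+5}$ and $2s^{p+5}$. When an angle $\vartheta'<\pi$ remains to be turned, take the least $d\ge d_0$ with $|V_d|/\sin k\le\min(\vartheta',1)$. This never overshoots. By (6) it turns at least $c\min(\vartheta',s^{-C_1})$, where $C_1$ depends only on $U$.

Thus $C(s^{C_1}+s^7)$ tuners of height at most $Cs^7$ suffice. Fix $p>\max(C_1,7)$. These tuners then form a pattern. ∎

***cells:*** Next we connect the waveguide to its surroundings. Fill the diamond $\Diamond=\{|x|+|y|\le R\}$ with heavy atoms, and choose a *mouth* $r^*=(x^*,y^*)$ with $|x^*|+|y^*|=R$. After a rotation we may assume $x^*\le-|y^*|$.

Put $m=2s^2$. Place $\Omega$ and $\chi_0$, shifted by $(0,y^*)$, inside the diamond, and continue the channel leftward to column $x^*+m$. Finally, prescribe arbitrary occupations on the square $\Gamma$ of radius $2m$ around $r^*$.

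The mouth and the occupations on $\Gamma$ form the *shape*, whose support is $\Diamond\cup\Gamma$. There are at most $e^{Cs^4}$ shapes. A *cell* is a shape with one of the patterns $\pi_1,\dots,\pi_N$ in $\Omega$. The corresponding *open cell* has the bare pattern and the port $\chi_0$, whose position is the center of the diamond.

Consider an open system with Green's function $G$ and no additional port meeting $B$. Let $G^\Diamond$ be its Green's function after the diamond is filled. Let $G^{r^*}$ be the one after the channel, the bare pattern and the port are also inserted, but before $\Gamma$ is altered.

**Lemma 5.** *Let $E$ lie in a good window, and suppose that*

$$\|G_B\|,\ \|G^\Diamond_B\|,\ \|G^{r^*}_B\|\le e^{2s}\quad\text{for all mouths }r^*.\tag{8}$$

*Let $f$ vanish on $B$, with $|(Gf)(0)|^2\ge e^{-s}$. Then inserting a suitable open cell gives a Green's function $G'$ with $|\chi_0^TG'f|\ge e^{-Cs^5}$.*

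*Proof.* We show that the wave from $f$ and the wave from the port are both appreciable near some mouth, and then couple them.

(i) By the resolvent identity and (8), $\max_\Diamond|G^\Diamond f|\ge e^{-3s}$. By (4), the maximum is attained at a boundary point, which we take as the mouth $r^*$. The channel and the port lie at depth at least $m-w\ge s^2$, where $G^\Diamond f$ is smaller than its maximum by a factor $e^{-cs^2}$. Another use of the resolvent identity gives $|(G^{r^*}f)(r^*)|\ge e^{-3s}/2$.

(ii) Let $u=G^{r^*}\chi_0$. Define $\hat u$ using only the rows within distance $m$ of $y^*$. For $x^*+m\le x\le0$ these sites lie in $\Diamond$, so
$$-\hat u(x-1)-\hat u(x+1)+(2\cos k-i1_{x=0})\,\hat u(x)=1_{x=0}+O(e^{-cs^2}).$$
Lemma 4 gives $\hat u(1)=m_0\hat u(0)+O(e^{-cs^2})$, and $|m_0|\le e^{2s}$. The equation at $x=0$ then forces $|\hat u(0)|+|\hat u(-1)|\ge ce^{-2s}$. Free transfer matrices have norm at most $Cs$. Propagating leftward, we find a site $r_0$ with $|r_0-r^*|_\infty\le m+1$ and $|u(r_0)|\ge e^{-4s}$.

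(iii) Add complex potentials $v_r$ on $\Gamma$ to the system $G^{r^*}$, with $|v_r|\le\varrho:=e^{-2s}/4$. The Green's function $G(v)$ is analytic in $v$, and $|v_rG(v)_{rr}|\le1/3$. Let $\mathfrak M(e,f)$ be the geometric mean of $|e^TG(v)f|$ over the torus $|v_r|=\varrho$. By subharmonicity, $\mathfrak M(e,f)\ge|e^TG(0)f|$. We claim that

$$\mathfrak M(e,f)\ge\tfrac12\varrho\;\mathfrak M(e,r)\,\mathfrak M(r,f),\qquad r\in\Gamma.\tag{9}$$

Indeed, as a function of $v_r$ alone,
$$e^TG(v)f=c_0-\frac{v_rc_1c_2}{1+v_rc_3},\qquad \varrho|c_3|\le\tfrac13 .$$
By Jensen's formula its geometric mean is $\max(|c_0|,\varrho|c_0c_3-c_1c_2|)\ge\varrho|c_1c_2|/2$. The geometric means of $|(G(v)e)(r)|$ and $|(G(v)f)(r)|$ are $|c_1|$ and $|c_2|$. Averaging the logarithms over the other variables proves (9).

Let $r,r'$ be neighbors in the interior of $\Gamma$. Consider the eight sites at distance at most one from them, and join two of these sites when the entry of $G(0)$ between them has modulus at least $(U+10)^{-2}$. Then $r$ and $r'$ are connected. Otherwise, let $\Pi$ project onto the component of $r$. In the identity $[\Pi,\mathcal L]=\mathcal L[G(0),\Pi]\mathcal L$, the $(r,r')$ entry would have modulus one on the left and less than one on the right.

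So a chain of at most $Cm$ such entries joins $r_0$ to $r^*$. By (i), (ii) and (9),
$$\mathfrak M(\chi_0,f)\ge e^{-Cs^3}.$$

(iv) By Cramer's rule, $\det[1+vG(0)]\,\chi_0^TG(v)f$ is a polynomial that is affine in each $v_r$. On the torus the determinant has modulus at least $(3/4)^{|\Gamma|}$. The physical values of $v_r$ are $0$ and one of $\pm U$. By interpolation, at some physical point the polynomial has modulus at least $(3/8)^{|\Gamma|}e^{-Cs^3}$. There the determinant has modulus at most $(1+Ue^{2s})^{|\Gamma|}$. Since $|\Gamma|\le Cs^4$, the lemma follows. ∎

***expansion:*** We now prove Theorem 1. Let $\mathcal Q(E)=\mathbb E\,Q(S)/|\mathbb T|$ for the true Hamiltonian with site ports only. We shall show that

$$\int_{\mathbb R}\mathcal Q(E)\,dE\le\eta\,s^Ce^{-s}.\tag{10}$$

In Steps 1 to 3, $I$ is a good window.

*Step 1: selecting cells in the true configuration.* Independently of $n$, mark each site with probability $\sqrt\varepsilon$, and give each mark a uniformly random shape centered there. Put $D=(\ln t)^2$. Call a mark isolated if no other mark lies within distance $2D$.

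Let $P_{\rm loc}$ be the conditional probability of the actual occupations on the support of the shape, given the other sites, computed with $n$ set to zero beyond distance $D$. By (2), $P_{\rm loc}\ge e^{-C|B|}\ge\sqrt\varepsilon$. Also by (2), it equals the true conditional probability up to a factor $1+O(\eta^3)$.

If an isolated mark sits on a cell of its own shape, *accept* it with probability $\sqrt\varepsilon/(NP_{\rm loc})$. This does not change $n$. The division by $P_{\rm loc}$ has two consequences.

(a) Condition on the other marks, on their acceptance, and on $n$ outside the support of a given shape at the origin. If no other mark is within $2D$, the origin is accepted with that shape with probability $\varepsilon[1+O(\eta^3)]$, divided by the number of shapes. In particular, accepted cells have density at most $2\varepsilon$.

(b) Given everything else, the pattern of an accepted cell is uniform on $\{\pi_1,\dots,\pi_N\}$, up to a factor $1+O(\eta^3)$.

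By (b), the patterns can be coupled one after another to independent uniform ones, each differing with probability $O(\eta^3)$. Changing one pattern changes $Q$ by at most $C|B|$. We may therefore treat the patterns as independent and uniform, at a cost $O(\eta^2)$ in $\mathcal Q$.

*Step 2: replacing patterns by Cauchy scatterers.* For a cell with pattern $\pi_j$, draw $v$ from the Cauchy law conditioned on the $j$-th interval. These variables are independent, standard Cauchy, and do not depend on $E$. One cell at a time, replace $\pi_j$ by the bare pattern plus $v_j(E)\chi_0\chi_0^T$, and then replace $v_j(E)$ by $v$.

Center $B$ at the current cell. Before the replacement the Hamiltonian does not depend on $E$. By (3), $\|G_B\|\le\delta^{-2}$ except on a fraction $s^C\delta^{1/2}$ of $I$. On the exceptional set we use the rank bound $\|S-S'\|_1\le2|B|$.

At the other energies, Lemma 4 says that the first replacement changes the Schur complement outside $\Omega$ by a negligible matrix supported in $B$. Both Green's functions are then bounded by $\delta^{-3}$ on $B$. The resolvent identity and the relation $\eta\|G|r\rangle\|^2=\operatorname{Im}G_{rr}$ show that $S-S'$ has negligible trace norm outside $\Omega$. By the same relation, its rows and columns in $\Omega$ have norm at most $4(\eta\delta^{-3})^{1/2}$, which is also negligible.

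For the second replacement,
$$\|\partial_vS\|_1=2\operatorname{Im}\chi_0^TG\chi_0,$$
whose integral over $v\in\mathbb R$ is $2\pi$, whatever the surroundings. Averaging over $j$, the change of $S$ is at most $2\pi/N$ in trace norm.

Averaged over $I$, each cell therefore costs at most $C/N$. Now apply Lemma 1 to every cell. Let $\mathcal Q_{\rm open}$ refer to the system in which all accepted cells are open. Since $\varepsilon/N\ll\eta e^{-s}$,

$$\int_I\mathcal Q\,dE\le\int_I\mathcal Q_{\rm open}\,dE+|I|\,\eta e^{-s}.\tag{11}$$

*Step 3: transport in the open system.* Let $P_{\rm bad}(E)$ be the probability that a mark lies within $\delta^{-2}$ of the origin, or that (8) fails. The first event has negligible probability.

Outside that event, consider the Green's functions in (8) on $B$, with $\eta$ replaced by $\delta$. By the Combes-Thomas bound, they differ by at most one from those built on the true configuration $n$. The latter depend on the window only through $w\le7s$. The two inequalities (3) and Markov's inequality give

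$$\sum_I\int_IP_{\rm bad}(E)\,dE\le s^Ce^{-s}.\tag{12}$$

Let $\rho\ge5R$. Suppose the bad event does not occur and $I_0(\rho)\ge e^{-s}$. Choose a normalized combination $f$ of the ports with $|x_a|\ge\rho$ such that $|(Gf)(0)|^2=I_0(\rho)$. By Lemma 5, an open cell of some shape at the origin would exchange a flux of at least $e^{-Cs^5}$ with those ports. By (a), that shape occurs with probability at least $\varepsilon e^{-Cs^4}$. Consequently

$$\varphi(\rho)\le e^{-s}+P_{\rm bad}+e^{s^6}W(\rho)/\varepsilon .$$

Insert this into Lemma 2, and bound the remaining $W$ by Lemma 2 with $\varphi\le1$. For $\rho\ge200R$ we obtain

$$W(\rho)\le\frac{CR\,(e^{-s}+P_{\rm bad})}{\rho}+\frac{CR^2e^{s^6}}{\varepsilon\rho^2}.$$

Also $W\le2$, and $|\theta_a-\theta_b|\le\min(2,q|x_a-x_b|)$. With $q\le\eta$ and $\varepsilon=\eta e^{2s^6}$,

$$\mathcal Q_{\rm open}\le2q^2\int_0^{2/q}\rho\,W(\rho)\,d\rho\le\eta s^C(e^{-s}+P_{\rm bad}).\tag{13}$$

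By (11) to (13), the good windows contribute at most the right side of (10).

*Step 4: the other energies.* Lemma 2 with $\varphi\le1$ gives $\mathcal Q\le\eta s^C$ at every energy. This covers the windows that are not good.

For energies outside all windows of the two bands, use $Q(S)\le4\|S-1\|_2^2=16\eta\operatorname{Tr}\operatorname{Im}G$. Their contribution to (10) is at most $C\eta(\mathcal N+\eta s^2)$. Here $\mathcal N$ is the expected fraction of eigenvalues within $2s^{-2}$ of a band edge. We bound it by a Lifshitz argument.

Put $\Delta_\pm=4\pm A$. A unit vector $\psi$ in the spectral subspace near $-4$ satisfies $\langle\Delta_-+n\rangle\le Cs^{-2}$. Near $+4$ it satisfies $\Delta_+\psi=Un\psi+O(s^{-2})$. Then $\langle\Delta_+\rangle=U\langle n\rangle+O(s^{-2})$, and
$$8\langle\Delta_+\rangle\ge\|\Delta_+\psi\|^2=U\langle\Delta_+\rangle+O(s^{-2}).$$
Since $U>8$, we again get $\langle\Delta_++n\rangle\le Cs^{-2}$.

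Both $\Delta_\pm$ are equivalent to the lattice Laplacian by a change of signs. Cut the torus into boxes with sides between $\ell_0$ and $2\ell_0$. In a box containing a heavy atom, Cauchy-Schwarz along paths to that atom bounds the Neumann form of $\Delta_\pm+n$ below by $c\ell_0^{-3}$.

Take $\ell_0$ to be a small multiple of $s^{2/3}$. By the min-max principle, the number of eigenvalues near each edge is at most the number of sites in empty boxes. By (2), $\mathcal N\le Ce^{-cs^{4/3}}$. This completes the proof of (10).

*Step 5: from energy to time.* Let
$$F(t)=|\mathbb T|^{-1}\,\mathbb E\|[\theta,e^{-ith}]\|_2^2=\mathbb E\sum_r|1-e^{iqx}|^2\,|\langle r|e^{-ith}|0\rangle|^2 .$$
Plancherel's identity gives
$$\int\mathcal Q\,dE=8\pi\eta^2\int_0^\infty e^{-2\eta t'}F(t')\,dt'.$$
Since $\sqrt F$ is subadditive, $F(t)\le(4/t)\int_0^tF(t')\,dt'$. So (10) gives $F(t)\le s^Ce^{-s}$.

For $|x|\le10t$ we have $x^2\le Ct^2|1-e^{iqx}|^2$. Larger $|x|$ contribute an exponentially small amount, by the standard bound

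$$\sum_re^{2a|x|}\,|\langle r|e^{-ith}|0\rangle|^2\le e^{4t\sinh a}\tag{14}$$

with $a=1$. Hence, for large $t$,

$$\sigma^2(t)\le t^2e^{-s/2}.\tag{15}$$

Theorem 1 follows with $\alpha=1/(4p+14)$. ∎

***transfer matrix:*** We derive Theorem 2 from (15), which passes to the infinite strip. The tool is an imaginary gauge field, as in [13].

Restrict $h$ to $L$ consecutive columns of the strip, with Dirichlet conditions. Put $t=\rho/2$ and $a=1/t$. With $X$ the column coordinate, define
$$h_a=e^{aX}he^{-aX},\qquad \mathcal V_{t'}=e^{-it'h_a},\qquad O^2=a\int_0^t\mathcal V_{t'}^*\mathcal V_{t'}\,dt',\quad O>0.$$
The operators $\mathcal V_{t'}^{\pm1}$ for $t'\le t$, and hence $O^{\pm1}$, are bounded by an absolute constant.

Write $Oh_aO^{-1}=H_1+iH_2$, with $H_1,H_2$ Hermitian. Differentiating $\mathcal V^*\mathcal V$ gives
$$2H_2=a\,O^{-1}(\mathcal V_t^*\mathcal V_t-1)\,O^{-1}.$$
Hence $\|H_2\|_1\le Ca\sqrt{LM}\,\|\mathcal V_t-e^{-ith}\|_2$. As $L\to\infty$, the expected square of the last norm, per site, tends to
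$$\mathbb E\sum_r(e^{ax}-1)^2\,|\langle r|e^{-ith}|0\rangle|^2\le C\sigma(t)/t .$$
The inequality uses $(e^{ax}-1)^2\le a|x|e^{2a|x|}$, Cauchy-Schwarz and (14). By (15),

$$\limsup_{L\to\infty}\frac{\mathbb E\|H_2\|_1}{LM}\le Ca\,e^{-s/8}.\tag{16}$$

The block of $(h-E)^{-1}$ between the two end columns is the inverse of an $M\times M$ block of the transfer matrix. Its singular values are therefore at least $e^{-L\gamma_j-o(L)}$. For $h_a$, one of the two corner blocks gains the factor $e^{a(L-1)}$. By polar decomposition there is a coupling $J$ of the end columns, of norm one and rank $M$, such that

$$\ln\left|\frac{\det(h_a+J-E)}{\det(h-E)}\right|\ge L\sum_j(a-\gamma_j)_+-o(L).\tag{17}$$

For $\epsilon>0$ put
$$Z=H_1-E+i(|H_2|+\epsilon),\qquad T=|H_2|+\epsilon-H_2 .$$
Then $O(h_a-E)O^{-1}=Z-iT$, and $\epsilon\le T\le2\operatorname{Im}Z$. The last inequality makes $1-iT^{1/2}Z^{-1}T^{1/2}$ a contraction, so $|\det(h-E)|\le|\det Z|$.

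Including $J$ perturbs this contraction by a matrix of rank $M$ and norm at most $C\epsilon^{-2}$. Thus $|\det(h_a+J-E)|\le(C\epsilon^{-2})^M|\det Z|$ for $\epsilon\le1$. It follows that $\ln|\det Z/\det(h-E)|$ is nonnegative and obeys the lower bound (17).

The integral of this function over $E$ is $\pi$ times the sum of the imaginary parts of the eigenvalues of $Z$, that is, $\pi(\|H_2\|_1+\epsilon LM)$. Fatou's lemma, (16) and $\epsilon\to0$ give
$$\mathbb E\int\frac1M\sum_j(a-\gamma_j(E))_+\,dE\le Ca\,e^{-s/8}.$$
Each $\gamma_j\le1/\rho$ contributes at least $a/2$ to the sum. This proves Theorem 2. ∎

In conclusion, for $U>8$ the thermal fluctuations of the heavy atoms remove ballistic transport at every positive temperature, with a gain $\exp[-(\ln t)^\alpha]$ whose exponent is unaffected by the ordering transition. This includes the coupling $U=9$ of [2], and it limits the growth of $\Lambda_M$ to a quasi-polynomial one at almost every energy. The exponent $\alpha$ obtained here is small, and $t_0$ grows as the temperature falls. The argument does not cover $U\le8$. It also does not prove localization, so a transition into a phase with slower spreading is not excluded.
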